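# A short proof of the stable converse soul theorem for positively curved homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Álvaro and Zibrowius proved that every real vector bundle over a simply connected positively curved homogeneous space, other than the Berger space $B^{13}$, carries a complete metric of non-negative sectional curvature once a trivial bundle is added. We give a short proof that also covers $B^{13}$, and every closed manifold homotopy equivalent to one of these spaces. Our main tool is the description of vector bundles over spheres by Clifford modules. Over $B^{13}$, the stable class previously thought to be out of reach is supplied by the five-dimensional representation of $Sp(2)$.

## 1 Introduction and statement of results

By the Soul Theorem [CG], a complete open manifold of non-negative sectional curvature is the total space of a vector bundle over a closed non-negatively curved manifold. The converse soul question asks which bundles occur. There are obstructions when the base has infinite fundamental group [OW], and none over spheres of dimension at most five [GrZ]; see [Sh2] for recent results over $\mathbb{CP}^3$. We are concerned with the stable form of the problem.

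**Question (Stable Converse Soul Question, SCSQ).** Given a real vector bundle $E$ over a closed manifold, does $E\times\mathbb R^k$ carry a complete metric of non-negative sectional curvature for some $k$?

Rigas [Ri] answered this affirmatively for spheres, and González-Álvaro [Go] for all compact rank one symmetric spaces. González-Álvaro and Zibrowius [GZ] then considered the compact simply connected homogeneous spaces of positive curvature. By their classification (see [WZ]), each is diffeomorphic to one of the following:

- the rank one symmetric spaces $\mathbb S^n=Spin(n+1)/Spin(n)$, $\mathbb{CP}^n=SU(n+1)/S(U(n)\times U(1))$, $\mathbb{HP}^n=Sp(n+1)/(Sp(n)\times Sp(1))$ and $\mathbb{OP}^2=F_4/Spin(9)$;
- the flag manifolds $W^6=SU(3)/T^2$, $W^{12}=Sp(3)/Sp(1)^3$ and $W^{24}=F_4/Spin(8)$;
- the Aloff–Wallach spaces $W^7_{p,q}=SU(3)/S^1_{p,q}$;
- the Berger spaces $B^7=Sp(2)/Sp(1)_{\max}$ and $B^{13}=SU(5)/(Sp(2)\cdot S^1)$.

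The main theorem of [GZ] answers the SCSQ over all these spaces except $B^{13}$, and over manifolds tangentially homotopy equivalent to them. We prove it without the exception and without the tangential condition.

**Main Theorem.** *Let $M$ be a compact simply connected homogeneous manifold with an invariant metric of positive sectional curvature, and let $N$ be a closed manifold homotopy equivalent to $M$. Then the SCSQ has a positive answer for every real vector bundle over $N$.*

### Outline of the proof and related results

We keep the strategy of [Ri, Go, GZ]. A real representation of $H$ defines a homogeneous vector bundle over $G/H$, and such bundles are non-negatively curved. This construction induces a ring homomorphism $\alpha_O\colon RO(H)\to KO(G/H)$, and the Main Theorem follows from the next statement.

**Theorem 1.1.** *The map $\alpha_O$ is surjective for every $G/H$ in the list above.*

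In [GZ], surjectivity is reached through complex K-theory. That proof uses Hodgkin's spectral sequence, the Pittie–Steinberg theorem, a lemma of Bousfield, a comparison of Atiyah–Hirzebruch spectral sequences, and the classification of homogeneous spaces of dimension at most seven. It takes the symmetric spaces from [Go]. These methods also apply to other families of spaces, which we do not consider.

We need none of these ingredients. We approximate a real bundle by homogeneous ones, one skeleton at a time. The error at each step is an ordinary cohomology class, and it can be removed if it is the Euler class of a homogeneous spin bundle. The Gysin sequence shows that Euler classes account for the even cohomology of $\mathbb{CP}^n$, $\mathbb{HP}^n$, $W^7_{p,q}$, $B^7$ and $B^{13}$ all at once. Spheres and the Cayley plane are handled by spinor bundles, and the flag manifolds reduce to projective planes.

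The tools are classical. The approximation is the filtration argument of Atiyah and Hirzebruch [AH], used without computing any differential, and the constructions with Clifford modules come from [ABS]. Principal circle bundles are used for a related purpose in [GZ2]. The idea of absorbing a difference of tangent bundles into a homogeneous bundle appears in Shen's work on products with spheres [Sh1].

### The Berger space $B^{13}$

For $B^{13}$, Theorem 1.1 contradicts [GZ, Theorem 1.12], which asserts that the image of $\alpha_O$ has index two. We exhibit a homogeneous bundle outside that subgroup in Section 6, and locate the gap in Remark 6.4. Numbers in [GZ] refer to the arXiv version of July 2017.

## 2 Real K-theory

In this section $X$ is a simply connected finite CW complex, and $\widetilde{KO}(X)=[X,BO]$ is its ring of virtual real bundles of rank zero.

### 2.1 Clifford modules

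Put $\Gamma_n=\widetilde{KO}(\mathbb S^n)=\pi_n(BO)$ for $n\ge1$. By Bott periodicity, $\Gamma_n$ is $\mathbb Z$ for $n\equiv0,4$, is $\mathbb Z_2$ for $n\equiv1,2$, and is zero for all other $n$ modulo eight. Multiplication by a generator of $\Gamma_8$ is an isomorphism $\Gamma_n\to\Gamma_{n+8}$. We fix generators compatible with these isomorphisms. An integral cohomology class of degree $n$ then determines an element of $H^n(X;\Gamma_n)$, which we denote by the same letter.

**Theorem 2.1** ([ABS, Theorem 11.5]). *Let $\Delta=\Delta^0\oplus\Delta^1$ be an irreducible graded real module over the Clifford algebra of $\mathbb R^n$, in which $v^2=-|v|^2$. The isomorphisms $v\colon\Delta^0\to\Delta^1$, for $v\in\mathbb S^{n-1}$, define a difference class that generates $KO(D^n,\mathbb S^{n-1})=\Gamma_n$. Equivalently, the bundle over $\mathbb S^n$ with this clutching function generates $\Gamma_n$.*

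The group $Spin(n)$ acts on $\Delta^0$ and $\Delta^1$, and Clifford multiplication is equivariant. For $n=8$, either half-spin representation occurs as $\Delta^0$. For $n=9$, $\Delta^0$ is the spin representation $\mathbb R^{16}$.

### 2.2 Leading terms

Let $n\ge2$, let $Y$ be an $(n-1)$-connected finite complex, and let $\eta\in\widetilde{KO}(Y)$. Pulling $\eta$ back to spheres gives a homomorphism $\pi_n(Y)\to\Gamma_n$. By the Hurewicz theorem, this is a class $\sigma(\eta)\in H^n(Y;\Gamma_n)$. For any map $f\colon X\to Y$, we call $f^*\sigma(\eta)$ a *leading term of degree $n$* of $f^*\eta$.

A class may have several leading terms, or none, in a given degree. Leading terms pull back to leading terms.

**Lemma 2.2.** *Let $x$ be a leading term of degree $n$ of $\xi\in\widetilde{KO}(X)$.*

(a) *If $x'$ is a leading term of degree $n$ of $\xi'$, then $x\pm x'$ is one of $\xi\pm\xi'$.*

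(b) *If $x'$ is a leading term of degree $8k$ of $\xi'$, then $xx'$ is a leading term of degree $n+8k$ of $\xi\xi'$.*

(c) *If $x=0$, then $\xi$ has a leading term of degree $n+1$.*

*Proof.* Let $(Y,\eta,f)$ and $(Y',\eta',f')$ be the data defining $x$ and $x'$. For (a), use the class $\eta\times1\pm1\times\eta'$ on $Y\times Y'$.

For (b), use the external product $\eta\wedge\eta'$ on the $(n+8k-1)$-connected complex $Y\wedge Y'$. The group $H_{n+8k}(Y\wedge Y')=H_n(Y)\otimes H_{8k}(Y')$ is generated by smash products of spheres. Evaluating on these gives $\sigma(\eta\wedge\eta')=\sigma(\eta)\times\sigma(\eta')$. Now pull back along $(f,f')$.

For (c), lift $\eta$ to the $(n-1)$-connected cover $BO\langle n\rangle$. Its composite with the fundamental class $BO\langle n\rangle\to K(\Gamma_n,n)$ is $\sigma(\eta)$. If $f^*\sigma(\eta)=0$, then $\xi$ lifts to the homotopy fibre of the fundamental class, which is $n$-connected. So $\xi$ vanishes on the $n$-skeleton $X^n$, and is pulled back from the $n$-connected complex $X/X^n$. ∎

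For a subgroup $A\subset\widetilde{KO}(X)$, let $L^n(A)\subset H^n(X;\Gamma_n)$ be the set of all leading terms of degree $n$ of elements of $A$. It is a subgroup by (a).

**Proposition 2.3.** *The index of $A$ satisfies*
$$[\widetilde{KO}(X):A]\le\prod_{n\ge2}\,[H^n(X;\Gamma_n):L^n(A)].$$

*Proof.* Let $F^n$ be the group of classes that have a leading term of degree $n$. Then $F^{n+1}\subset F^n$. Taking $Y=X$ shows that $F^2=\widetilde{KO}(X)$. For $n>\dim X$ we have $F^n=0$, because $f$ is then null-homotopic.

Suppose $\xi,\xi'\in F^n$ have leading terms that agree modulo $L^n(A)$. By (a) and (c), $\xi-\xi'\in F^{n+1}+A$. Hence $[F^n+A:F^{n+1}+A]$ is at most $[H^n(X;\Gamma_n):L^n(A)]$. Multiply these inequalities. ∎

### 2.3 Euler classes

Let $K$ be a compact Lie group and $P\to X$ a principal $K$-bundle. We write $A_P\subset\widetilde{KO}(X)$ for the ring of rank zero differences of vector bundles associated with $P$.

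**Lemma 2.4.** *Let $V=P\times_K\mathbb R^n$ be associated with a homomorphism $K\to SO(n)$, where $n\geq 2$. If $n=2$, or if the homomorphism lifts to $Spin(n)$, then $e(V)\in L^n(A_P)$.*

*Proof.* If $n=2$, take $Y=X$ and $\eta=V-2$. Since $w_2$ detects $\Gamma_2$, we have $\sigma(\eta)=w_2(V)$, which is $e(V)$ modulo two.

In the spin case, put $S^i=P\times_K\Delta^i$. Pull these two bundles back to the disc bundle of $V$. Clifford multiplication identifies them over the sphere bundle, and so defines a class $\eta$ on the Thom space $Y$ of $V$. This space is $(n-1)$-connected, and $H_n(Y)$ is generated by a fibre. By Theorem 2.1, $\sigma(\eta)$ is the Thom class up to sign. The zero section pulls $\eta$ back to $S^0-S^1\in A_P$, and the Thom class to $e(V)$. ∎

**Proposition 2.5.** *Let $K$ be $S^1$ or $S^3$. Suppose that $H^*(P;\mathbb Z)$ is torsion-free and vanishes in all even degrees $0<j\le\dim X$. Then $L^n(A_P)=H^n(X;\Gamma_n)$ for every even $n\ge2$.*

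*Proof.* View $P$ as the unit sphere bundle of a complex or quaternionic line bundle $V$, of real rank $d=2$ or $4$, and put $e=e(V)$. With coefficients $\mathbb Z$ or $\mathbb Z_2$, the Gysin sequence
$$H^{j-d}(X)\xrightarrow{\ e\ }H^j(X)\longrightarrow H^j(P)$$
shows that the even cohomology of $X$ is spanned by the powers of $e$. It therefore suffices to show that $e^m\in L^n(A_P)$ for $n=md$.

If $4$ divides $n$, the representation defining $V^{\oplus m}$ lifts to $Spin(n)$, because either $K$ is simply connected or $m$ is even. Lemma 2.4 applies to its Euler class $e^m$. If $n=8k+2$, then $d=2$ and $e^m=e\cdot e^{4k}$, so the claim follows from Lemmas 2.4 and 2.2(b). If $n=8k+6$, then $\Gamma_n=0$. ∎

## 3 Homogeneous spaces and bundles

### 3.1 Representations and homogeneous bundles

Let $M=G/H$ be simply connected, with $G$ compact. A real representation $\rho$ of $H$ defines the homogeneous bundle $E_\rho=G\times_H\mathbb R^m$. These are exactly the $G$-equivariant vector bundles over $M$. In particular, tangent bundles are homogeneous, as are pullbacks of homogeneous bundles along $G$-maps. If $\rho$ extends to $G$, then $E_\rho$ is trivial.

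Regarding $G\to M$ as a principal $H$-bundle, we see that $\alpha_O$ is surjective if and only if $A_G=\widetilde{KO}(M)$. We abbreviate $L^n(A_G)$ to $L^n(M)$. If $H_0$ is a closed normal subgroup of $H$, then $P=G/H_0$ is a principal $H/H_0$-bundle over $M$, and $A_P\subset A_G$.

**Lemma 3.1** (cf. [Go, §2]). *Every element of $A_G$ has the form $E_\rho-\dim\rho$.*

*Proof.* Consider $E_{\rho_1}-E_{\rho_2}$. Every representation of $H$ is a summand of the restriction of a representation of $G$ [BtD, III.4.5]. So $E_{\rho_2\oplus\rho_3}$ is trivial for some $\rho_3$, and we take $\rho=\rho_1\oplus\rho_3$. ∎

### 3.2 Spinor bundles over spheres

The following fact is classical; see [ABS] and [Go, §4]. We include a proof.

**Proposition 3.2.** *The stable class of $Spin(n+1)\times_{Spin(n)}\Delta^0$ generates $\widetilde{KO}(\mathbb S^n)$.*

*Proof.* Let $\varepsilon$ be $+1$ on $\Delta^0$ and $-1$ on $\Delta^1$. For $x=(t,v)\in\mathbb R\oplus\mathbb R^n$, put $J(x)=(t+v)\varepsilon$. Then $J(x)^2=|x|^2$. Hence $Spin(n+1)$ acts on $\Delta$, with $gJ(x)g^{-1}=J(gx)$, and the spaces $F_x=\ker(J(x)-1)$ form an equivariant bundle over $\mathbb S^n$.

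Its fibre over $(1,0)$ is $\Delta^0$. The stabilizer $Spin(n)$ acts on this fibre in the usual way, since $J(0,v)J(0,v')=-vv'$. So $F$ is the bundle in the statement.

The operator $1+J(x)$ maps $\Delta$ to $F_x$. It restricts to an isomorphism on $\Delta^0$ when $t\ge0$, and on $\Delta^1$ when $t\le0$. On the equator $t=0$, the vectors $w\in\Delta^0$ and $vw\in\Delta^1$ have the same image $w+vw$. Thus the clutching function of $F$ is Clifford multiplication, and Theorem 2.1 applies. ∎

## 4 Curvature on vector bundles

Give $G$ a biinvariant metric and $\mathbb R^m$ an $H$-invariant Euclidean metric. By O'Neill's formula, the quotient metric on $E_\rho=(G\times\mathbb R^m)/H$ has non-negative sectional curvature, and it is complete.

To change the base, we use the same standard theorem as [GZ]. It goes back to Mazur [Ma].

**Theorem 4.1** ([TW, Theorem 10.1.6]). *Let $E_1$ and $E_2$ be total spaces of vector bundles of the same rank $l\ge3$ over closed $n$-manifolds, with $l>n$. If $h\colon E_1\to E_2$ is a homotopy equivalence such that $h^*TE_2$ and $TE_1$ are stably isomorphic, then $h$ is homotopic to a diffeomorphism.*

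**Proposition 4.2.** *Suppose $\alpha_O$ is surjective for $M=G/H$. Let $E$ be a real vector bundle over a closed manifold $N$ homotopy equivalent to $M$. Then, for some $k$, the manifold $E\times\mathbb R^k$ is diffeomorphic to a homogeneous vector bundle over $M$.*

*Proof.* Let $f\colon M\to N$ be a homotopy equivalence. By Lemma 3.1, there is a homogeneous bundle $E'$ such that $TM\oplus E'$ and $f^*(TN\oplus E)$ are stably isomorphic. Add trivial summands to $E$ and $E'$ until they have the same rank $l>\dim M+1$. This keeps $E'$ homogeneous.

Let $h\colon E'\to M\to N\to E$ be the composite of the projection, $f$ and the zero section. It is a homotopy equivalence. The bundles $TE'$ and $h^*TE$ are the pullbacks to $E'$ of $TM\oplus E'$ and $f^*(TN\oplus E)$, so Theorem 4.1 applies. ∎

## 5 The spaces other than $B^{13}$

*Proof of the Main Theorem.* Combine the classification with Theorem 1.1, Proposition 4.2 and the metrics on homogeneous bundles from Section 4. ∎

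It remains to prove Theorem 1.1. For spheres it is Proposition 3.2. For each of the other spaces $M\neq B^{13}$, we show that
$$L^n(M)=H^n(M;\Gamma_n)\quad\text{for all }n\ge2.\tag{$*$}$$
By Proposition 2.3, this implies that $\alpha_O$ is surjective.

### 5.1 Quotients by $S^1$ and $S^3$

The following spaces are bases of principal $K$-bundles $P=G/H_0$ as in Section 3.1.

| $M$ | $P$ | $K$ | $P$ has the cohomology of |
|---|---|---|---|
| $\mathbb{CP}^m$ | $SU(m+1)/SU(m)$ | $S^1$ | $\mathbb S^{2m+1}$ |
| $\mathbb{HP}^m$ | $Sp(m+1)/Sp(m)$ | $S^3$ | $\mathbb S^{4m+3}$ |
| $W^7_{p,q}$ | $SU(3)$ | $S^1$ | $\mathbb S^3\times\mathbb S^5$ |
| $B^7$ | $Sp(2)$ | $S^3$ | $\mathbb S^3\times\mathbb S^7$ |

Proposition 2.5 gives $(*)$ for even $n$. For odd $n\ge3$ the group $H^n(M;\Gamma_n)$ is zero, since the projective spaces have no odd cohomology and $\Gamma_3=\Gamma_5=\Gamma_7=0$.

### 5.2 The Cayley plane

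The space $\mathbb{OP}^2$ is $7$-connected, with cohomology $\mathbb Z[x]/(x^3)$, where $\deg x=8$. A projective line $\ell\cong\mathbb S^8$ generates $H_8$. Its stabilizer in $F_4$ is a copy of $Spin(9)$, acting on $\ell$ in the standard way; see [Ha, Chapter 14].

The normal bundle $\nu$ of $\ell$ is therefore associated with an eight-dimensional real representation of $Spin(8)$. Such a representation is trivial, the vector representation, or a half-spin representation. The first two give Euler numbers $0$ and $\pm2$, whereas $\ell$ has self-intersection $\pm1$. So $\nu$ is a half-spin bundle, and it generates $\Gamma_8$ by Proposition 3.2.

Since $T\ell$ is stably trivial, the class $\eta=T\mathbb{OP}^2-16\in A_G$ also restricts to a generator on $\ell$. Thus $\sigma(\eta)=\pm x$, and $x\in L^8(\mathbb{OP}^2)$. Lemma 2.2(b) gives $x^2\in L^{16}(\mathbb{OP}^2)$, which proves $(*)$.

### 5.3 The flag manifolds

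Let $\mathbb F$ be $\mathbb C$, $\mathbb H$ or $\mathbb O$, of real dimension $d$. The flag manifold $W=W^{3d}$ is the space of ordered pairs of orthogonal points in $\mathbb{FP}^2$. The two projections $q_1,q_2\colon W\to\mathbb{FP}^2$ are $G$-equivariant sphere bundles. Each maps the fibres of the other diffeomorphically onto projective lines.

Let $x$ generate $H^d(\mathbb{FP}^2;\mathbb Z)$, and put $x_i=q_i^*x$. By the Leray–Hirsch theorem, $H^*(W;\mathbb Z)$ has the basis
$$1,\qquad x_1,\ x_2,\qquad x_1^2,\ x_1x_2,\qquad x_1^2x_2.$$
By symmetry, $x_1x_2^2$ also generates the top cohomology. Writing $x_2^2=ax_1^2+bx_1x_2$ and multiplying by $x_1$, we find $b=\pm1$. So we may replace $x_1x_2$ by $x_2^2$ in the basis.

The classes $x_1,x_2,x_1^2,x_2^2$ are pulled back along $G$-maps from $\mathbb{FP}^2$, where $(*)$ has been proved. Hence $(*)$ holds for $W$ in degrees $d$ and $2d$. In degree $3d$ there is nothing to prove if $d=2$, as $\Gamma_6=0$. If $d=4$ or $8$, the degree of $x_1^2$ is a multiple of eight, so $x_1^2x_2\in L^{3d}(W)$ by Lemma 2.2(b).

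## 6 The Berger space $B^{13}$

Here $G=SU(5)$ and
$$H=\{\operatorname{diag}(zA,z^{-4}) : A\in Sp(2)\subset SU(4),\ z\in S^1\}\cong (Sp(2)\times S^1)/\{\pm(I,1)\}.$$
The subgroup $Sp(2)$ is normal in $H$, and the quotient is a circle. So $P=SU(5)/Sp(2)$ is a principal circle bundle $p\colon P\to B^{13}$.

Under the isomorphisms $SU(4)\cong Spin(6)$ and $Sp(2)\cong Spin(5)$, the space $P$ is also the unit sphere bundle $q\colon P\to\mathbb S^9$ of
$$V=SU(5)\times_{SU(4)}\mathbb R^6 .$$
In particular, $P$ has the cohomology of $\mathbb S^5\times\mathbb S^9$.

### 6.1 A subgroup of index at most two

**Lemma 6.1.** *The index of $A_P$ in $\widetilde{KO}(B^{13})$ is at most two.*

*Proof.* Proposition 2.5 covers all even degrees. The only odd $n$ with $3\le n\le13$ and $\Gamma_n\ne0$ is $n=9$. By Poincaré duality, $H^9(B^{13};\mathbb Z_2)$ is dual to $H^4(B^{13};\mathbb Z_2)$. The Gysin sequence of $p$ shows that the latter is spanned by the square of the Euler class. Now apply Proposition 2.3. ∎

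### 6.2 The remaining class

Every element of $A_P$ pulls back to zero on $P$. We look for a homogeneous bundle whose pullback is not stably trivial.

**Lemma 6.2.** *The bundle $V$ is not stably trivial.*

*Proof.* Lift $SU(5)\subset SO(10)$ to $Spin(10)$. The lift acts transitively on $\mathbb S^9$, with stabilizer $SU(4)\subset Spin(8)\subset Spin(9)$. By Proposition 3.2, the nonzero element of $\Gamma_9=\mathbb Z_2$ is therefore represented by $SU(5)\times_{SU(4)}\Delta^0$, where $\Delta^0=\mathbb R^{16}$.

The complexification of $\Delta^0$ restricts on $Spin(8)$ to the sum of the two half-spin representations. Hence it restricts on $SU(4)$ to the exterior algebra $\Lambda^*\mathbb C^4$. Comparing complexifications, we obtain an isomorphism of real representations of $SU(4)$,
$$\Delta^0\cong\mathbb R^6\oplus(\mathbb C^4\oplus\mathbb C).$$
Here $\mathbb R^6$ accounts for $\Lambda^2$, the summand $\mathbb C^4$ for $\Lambda^1\oplus\Lambda^3$, and the trivial summand $\mathbb C$ for $\Lambda^0\oplus\Lambda^4$. The representation $\mathbb C^4\oplus\mathbb C$ extends to $SU(5)$, so its bundle is trivial. Thus $V$ represents the nonzero element of $\Gamma_9$. ∎

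**Lemma 6.3.** *The map $q^*\colon\widetilde{KO}(\mathbb S^9)\to\widetilde{KO}(P)$ is injective.*

*Proof.* By the exact sequence of the disc and sphere bundles of $V$, any class in the kernel is pulled back from the Thom space of $V$ along the zero section. This Thom space has the form $\mathbb S^6\cup e^{15}$. By cellular approximation, any map from $\mathbb S^9$ to it deforms into $\mathbb S^6$. As $\Gamma_6=0$, the class is zero. ∎

*Proof of Theorem 1.1 for $B^{13}$.* Let $\rho$ be the five-dimensional real representation
$$H\longrightarrow Sp(2)/\{\pm I\}\cong SO(5),\qquad \operatorname{diag}(zA,z^{-4})\longmapsto\pm A.$$
The representation $\mathbb R^6$ of $SU(4)$ restricts on $Sp(2)$ to $\rho\oplus\mathbb R$, so
$$p^*E_\rho\oplus\mathbb R\cong q^*V.$$
By Lemmas 6.2 and 6.3, this bundle is not stably trivial. Hence $E_\rho-5$ lies in $A_G$ but not in $A_P$. Since $A_P\subset A_G$, Lemma 6.1 gives $A_G=\widetilde{KO}(B^{13})$. ∎

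**Remark 6.4.** In [GZ, Proposition 6.9], the image of $\alpha_O$ is claimed to be a subring $S$ of index two. This subring is generated by a complex line bundle associated with $P$, regarded as a real bundle, so $E_\rho\notin S$.

The proof there uses the identity $\alpha_O(\lambda^2u)=\lambda^2(\alpha_{Sp}u)$, where $u$ is the standard quaternionic representation of $Sp(2)$ and $\alpha_{Sp}$ is the quaternionic analogue of $\alpha_O$. However, $(-I,-1)$ acts on $u$ by $-1$. So $u$ does not descend to $H$, and $\alpha_{Sp}u$ is undefined. The representation $\lambda^2u=\rho\oplus\mathbb R$ does descend, and it supplies the missing coset. Our argument is consistent with the computation of the ring $KO(B^{13})$ in [GZ], but does not use it.
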